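\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Lbt}{\mathcal{L}^{BT}}
\newcommand{\Ubt}{\mathcal{U}^{BT}}

\title{An Elementary Proof of the Bah--Tanner Bounds on\\
Restricted Isometry Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The restricted isometry constants (RICs) of an $n\times N$ matrix record how
much it can stretch or shrink a vector with $k$ nonzero entries. Bah and Tanner
bounded the RICs of Gaussian matrices, for $k$, $n$ and $N$ growing in
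proportion, by combining a random covering of the support sets with Edelman's
estimates for the densities of extreme Wishart eigenvalues. We prove their
theorem in full with neither ingredient. The matrix is tested on one random
sparse vector, and computing the outcome of the test in two ways reduces each RIC
to a single chi-square tail. The Bah--Tanner exponents then appear by direct
substitution, each with an exponentially small factor to spare.
\end{abstract}

\section{Introduction}

Recovery guarantees in compressed sensing are commonly expressed through the
restricted isometry constants of the measurement matrix \cite{CT}. For an
$n\times N$ matrix $A$ and a set $K\subset\{1,\dots,N\}$, write $A_K$ for the
submatrix with columns indexed by $K$. The upper and lower RICs of order $k$ are
\begin{align}
U=U(k,n,N;A)&:=\max_{|K|=k}\lambda_{\max}(A_K^*A_K)-1,\label{eq:U}\\
L=L(k,n,N;A)&:=1-\min_{|K|=k}\lambda_{\min}(A_K^*A_K).\label{eq:L}
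\end{align}
They are sometimes defined as the positive parts of these quantities. This makes
no difference here, because all the bounds below are positive.

We call $A$ \emph{Gaussian} if its entries are independent $\mathcal N(0,1/n)$
variables. Three methods have been used to bound the RICs of such matrices.
\begin{itemize}
\item A union bound over a net of sparse vectors gives a short proof of bounds
of the right order, without aiming at good constants \cite{BDDW}.
\item A union bound over submatrices, with estimates for their extreme
eigenvalues, gives the successively smaller bounds of Cand\`es and Tao
\cite{CT}, Blanchard, Cartis and Tanner \cite{BCT}, and Bah and Tanner
\cite{BT}.
\item Comparison inequalities for Gaussian processes give the bounds of Stojnic
\cite{Stojnic}.
\end{itemize}

This note shows that the theorem of Bah and Tanner needs no net, covering,
eigenvalue density or comparison inequality. We keep their idea of enlarging a
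support of size $k$ to a set of size $m\ge k$. We combine it with the device of
testing a matrix on a random unit vector, which was used by Dixon \cite{Dixon}
and, in the form closest to ours, by Sankar, Spielman and Teng \cite{SST}. The
only tail estimate for $A$ that remains is Chernoff's bound for a chi-square
variable, and its one-line proof is included.

Section \ref{sec:statement} states the theorem, and Section \ref{sec:test}
reduces it to chi-square tails. Section \ref{sec:prior} compares the argument
with earlier ones. Bounds for finite $(k,n,N)$ are stated in Section
\ref{sec:finite}, and two by-products in Section \ref{sec:implications}. The
Appendix contains the calculations that complete the proof.

\section{RIC Bounds}

The theorem concerns problem sizes of the following kind.

\begin{definition}[Proportional-growth asymptotic]
Put $\delta_n:=n/N$ and $\rho_n:=k/n$. In the proportional-growth asymptotic,
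$n\to\infty$ and $(\delta_n,\rho_n)\to(\delta,\rho)\in(0,1)^2$.
\end{definition}

\subsection{The Bah--Tanner Bounds}\label{sec:statement}

The bounds are defined implicitly, in terms of a free parameter $\gamma$ that
stands for $m/n$.

\begin{definition}[\cite{BT}]\label{def:BT}
Let $(\delta,\rho)\in(0,1)^2$ and $H(p):=-p\ln p-(1-p)\ln(1-p)$, with
$0\ln0=0$. Set
\begin{align*}
h(\delta,\rho;\gamma)&:=\delta^{-1}H(\rho\delta)-\gamma H(\rho/\gamma),\\
\psi_{\max}(\lambda,\gamma)&:=
 \tfrac12\big[(1+\gamma)\ln\lambda-\gamma\ln\gamma+1+\gamma-\lambda\big],\\
\psi_{\min}(\lambda,\gamma)&:=H(\gamma)+
 \tfrac12\big[(1-\gamma)\ln\lambda+\gamma\ln\gamma+1-\gamma-\lambda\big].
\end{align*}
Let $\lambda^+(\gamma)$ and $\lambda^-(\gamma)$ be the respective solutions
$\lambda$ of
\begin{align}
\psi_{\max}(\lambda,\gamma)+h(\delta,\rho;\gamma)&=0,
 &&\lambda\ge1+\gamma, &&\gamma\in[\rho,\delta^{-1}],\label{eq:plus}\\
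\psi_{\min}(\lambda,\gamma)+h(\delta,\rho;\gamma)&=0,
 &&0<\lambda\le1-\gamma, &&\gamma\in[\rho,1),\label{eq:minus}
\end{align}
and put
\[
\Ubt(\delta,\rho):=\inf_\gamma\lambda^+(\gamma)-1,\qquad
\Lbt(\delta,\rho):=1-\sup_\gamma\lambda^-(\gamma).
\]
\end{definition}

In \cite{BT} the range of $\gamma$ is written as $[\rho,\delta^{-1}]$ in both
cases, but \eqref{eq:minus} has a meaning only for $\gamma<1$. We check in
Section \ref{sec:roots} that the solutions exist, are unique, and satisfy
\begin{equation}\label{eq:roots}
\lambda^+(\gamma)>1+\gamma,\qquad 0<\lambda^-(\gamma)<(1-\gamma)^2 .
\end{equation}
Since $\int_0^\rho\ln(a-t)\,dt=aH(\rho/a)+\rho\ln\rho-\rho$ for $a\ge\rho$, the
entropy term can also be written as
\begin{equation}\label{eq:h}
h(\delta,\rho;\gamma)=\int_0^\rho\ln\frac{\delta^{-1}-t}{\gamma-t}\,dt\ \ge\ 0 .
\end{equation}

\begin{theorem}[Bah and Tanner {\cite[Theorem 2.3]{BT}}]\label{thm:main}
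Let $A$ be an $n\times N$ Gaussian matrix and fix $\epsilon>0$. In the
proportional-growth asymptotic, both
\[
\Prob\big(L<\Lbt(\delta,\rho)+\epsilon\big)
\qquad\text{and}\qquad
\Prob\big(U<\Ubt(\delta,\rho)+\epsilon\big)
\]
tend to $1$ exponentially in $n$.
\end{theorem}

\subsection{Derivation from a Random Test}\label{sec:test}

We apply a random test to $A$. Every matrix with a large RIC is caught by the
test with at least a certain probability, while the overall probability that a
Gaussian matrix is caught is a chi-square tail. The second number divided by the
first bounds the probability of a large RIC.

\subsubsection{Construction of the test}

Fix an integer $m\ge2$ with $k\le m\le N$, and put $\gamma_n:=m/n$ and
$h_n:=h(\delta_n,\rho_n;\gamma_n)$. Let $M$ be a uniformly random $m$-subset of
$\{1,\dots,N\}$ and let $x$ be a uniformly random unit vector in $\mathbb R^m$,
with $A$, $M$ and $x$ independent.

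\begin{lemma}\label{lem:hit}
For any fixed $k$-set $K$, any fixed positive semidefinite $m\times m$ matrix
$B$, and any $s\in(0,1)$,
\[
\Prob(K\subset M)\ge e^{-nh_n}
\qquad\text{and}\qquad
\Prob\big(x^*Bx\ge(1-s)\lambda_{\max}(B)\big)\ge\frac{s^{m/2}}{2m}.
\]
\end{lemma}

\begin{proof}
The ratio $(N-t)/(m-t)$ is nondecreasing on $[0,k)$, so by \eqref{eq:h}
\[
-\ln\Prob(K\subset M)=\sum_{j=0}^{k-1}\ln\frac{N-j}{m-j}
\le\int_0^k\ln\frac{N-t}{m-t}\,dt=nh_n .
\]
Next, let $\theta\in[0,\pi/2]$ be the angle between $x$ and the line spanned by
a top eigenvector of $B$. Then $x^*Bx\ge\lambda_{\max}(B)\cos^2\theta$. In polar
coordinates, $\theta$ has density $\sin^{m-2}\theta$ divided by a normalising
integral that is at most $\pi/2<2$. Hence
\[
\Prob(\sin^2\theta\le s)
\ge\frac12\int_0^{\arcsin\sqrt s}\sin^{m-2}\theta\,\cos\theta\,d\theta
=\frac{s^{(m-1)/2}}{2(m-1)}\ge\frac{s^{m/2}}{2m}.\qedhere
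\]
\end{proof}

\subsubsection{Reduction to chi-square tails}

Put $W:=A_M^*A_M$. The test looks at $x^*Wx$ for the upper RIC and at
$x^*W^{-1}x$ for the lower RIC. We write $\chi^2_d$ for a sum of $d$ squares of
independent standard normal variables.

\begin{lemma}\label{lem:test}
Let $A$ be Gaussian, $\lambda>0$ and $s\in(0,1)$. Then
\begin{align}
\Prob(1+U\ge\lambda)&\le 2m\,e^{nh_n}s^{-m/2}\;
 \Prob\big(\chi^2_n\ge n\lambda(1-s)\big),\label{eq:testU}\\
\Prob(1-L\le\lambda)&\le 2m\,e^{nh_n}s^{-m/2}\;
 \Prob\big(\chi^2_{n-m+1}\le n\lambda/(1-s)\big),\label{eq:testL}
\end{align}
where in \eqref{eq:testL} we assume $m\le n$.
\end{lemma}

\begin{proof}
Let $q:=e^{-nh_n}s^{m/2}/(2m)$. When $m\le n$, we discard the null event on
which some $A_M^*A_M$ is singular.

\emph{First fix $A$.} Suppose that $1+U\ge\lambda$, and let $K$ attain the
maximum in \eqref{eq:U}. If $K\subset M$, then $A_K^*A_K$ is a principal
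submatrix of $W$, so $\lambda_{\max}(W)\ge\lambda$. By Lemma \ref{lem:hit} with
$B=W$, we therefore have $x^*Wx\ge(1-s)\lambda$ with probability at least $q$
over $(M,x)$. Suppose instead that $1-L\le\lambda$, and let $K$ attain the
minimum in \eqref{eq:L}. Now $K\subset M$ implies
$\lambda_{\max}(W^{-1})\ge1/\lambda$, and the same reasoning applies with
$B=W^{-1}$. Averaging over $A$ gives
\begin{equation}\label{eq:caught}
\begin{aligned}
q\,\Prob(1+U\ge\lambda)&\le\Prob\big(x^*Wx\ge(1-s)\lambda\big),\\
q\,\Prob(1-L\le\lambda)&\le\Prob\big(x^*W^{-1}x\ge(1-s)/\lambda\big).
\end{aligned}
\end{equation}

\emph{Now fix $(M,x)$.} The law of $A_M$ is invariant under right multiplication
by orthogonal matrices, so we may take $x$ to be the first coordinate vector.
The entry $W_{11}$ is the squared length of the first column of $A_M$. By the
Schur complement formula, $1/(W^{-1})_{11}$ is the squared distance from that
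column to the span of the other columns, an independent subspace of dimension
$m-1$. Thus, whatever the value of $(M,x)$,
\[
n\,x^*Wx\sim\chi^2_n
\qquad\text{and}\qquad
n/(x^*W^{-1}x)\sim\chi^2_{n-m+1}.
\]
Inserting these laws in \eqref{eq:caught} proves the lemma.
\end{proof}

It remains to choose $s$. The choice $s=\gamma_n/\lambda$ in \eqref{eq:testU}
produces $\psi_{\max}$, and the choice $s=\gamma_n$ in \eqref{eq:testL} produces
$\psi_{\min}$. The resulting bounds are stated in Section \ref{sec:finite}.

\subsection{Prior Proofs}\label{sec:prior}

The proof in \cite{BT} draws $N\binom Nk\binom mk^{-1}$ random $m$-sets, shows
that with high probability every $k$-set lies in one of them, and takes a union
bound. For each $m$-set it uses, as \cite{BCT} does, Edelman's bounds
\cite{Edelman} on the densities of the extreme eigenvalues. These rest on the
joint density of all the eigenvalues of a Wishart matrix. The Gamma functions
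and binomial coefficients are then estimated by the formulae of Binet and
Stirling, and the densities are integrated over the tails. In the present proof
the first half of Lemma \ref{lem:hit} replaces the covering; this is the
familiar passage from a covering to a fractional covering. The second half, with
the two chi-square laws, replaces the Wishart theory.

The argument in Lemma \ref{lem:test} is modelled on the proof of
\cite[Theorem 3.3]{SST}. There the inverse of a square matrix is tested on a
random unit vector, whose overlap with the extremal direction is required only
to have its typical size, of order $m^{-1/2}$ in dimension $m$. Averaging over a
random unit vector also underlies the spherical integral method of Guionnet and
Husson \cite{GH} for large deviations of the top eigenvalue. The two chi-square
laws are classical. What we add is to randomise the support together with the
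vector, and to observe that suitable overlaps of constant size reproduce the
exponents of Definition \ref{def:BT}.

Stojnic \cite{Stojnic} also avoids Wishart densities. He uses the comparison
inequalities of Slepian and Gordon, concentration of measure, and the
asymptotics of Gaussian order statistics. His bounds are given by different
formulae and are compared with those of \cite{BT} numerically. His upper bound
is smaller than $\Ubt$ at the values he tabulates, and we do not claim to
improve on it. We know of no derivation of Theorem \ref{thm:main} for all
$(\delta,\rho)$ along that route. In particular, the basic form of Gordon's
inequality says nothing about $L$ once the Gaussian width of the set of
$k$-sparse unit vectors exceeds $\sqrt n$, whereas $\Lbt<1$ throughout
$(0,1)^2$.

\subsection{Finite $N$ Bounds}\label{sec:finite}

Lemma \ref{lem:test} holds at every problem size, and so do the two bounds it
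yields. In both, $A$ is Gaussian and $m\ge2$ is any integer with $k\le m\le N$.

\begin{proposition}\label{prop:U}
If $\lambda\ge1+\gamma_n$, then
\[
\Prob(1+U\ge\lambda)\le
2m\Big(1-\frac{\gamma_n}{\lambda}\Big)^{n/2}
\exp\Big(n\big[\psi_{\max}(\lambda,\gamma_n)+h_n\big]\Big).
\]
\end{proposition}

\begin{proposition}\label{prop:L}
If $m<n$ and $0<\lambda\le(1-\gamma_n)^2$, then
\[
\Prob(1-L\le\lambda)\le
2m\exp\Big(-\frac{n\gamma_n\lambda}{2(1-\gamma_n)}\Big)
\exp\Big(n\big[\psi_{\min}(\lambda,\gamma_n)+h_n\big]\Big).
\]
\end{proposition}

The square brackets are the left sides of \eqref{eq:plus} and \eqref{eq:minus},
so they vanish at the Bah--Tanner thresholds. The factors in front of them
supply the exponential decay in Theorem \ref{thm:main}. The proofs are in
Section \ref{sec:proofs}.

\subsection{Implications for Sharpness and for Other Ensembles}
\label{sec:implications}

The proof has two by-products, neither of which is needed for Theorem
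\ref{thm:main}. The spare factors show that the Bah--Tanner bounds are not sharp
at any $(\delta,\rho)$.

\begin{corollary}\label{cor:strict}
For every $(\delta,\rho)\in(0,1)^2$, Theorem \ref{thm:main} holds for some
$\epsilon<0$.
\end{corollary}

Since no eigenvalue density is used, the upper bound also extends to other
matrices, including those with independent uniform entries $\pm n^{-1/2}$.

\begin{corollary}\label{cor:sub}
Proposition \ref{prop:U} and the assertion about $U$ in Theorem \ref{thm:main}
hold whenever the entries of $A$ are independent and satisfy
$\E e^{tA_{ij}}\le e^{t^2/(2n)}$ for all real $t$.
\end{corollary}

\section{Appendix}

We first check that Definition \ref{def:BT} makes sense, and then prove the
results in turn.

\subsection{Proof of \eqref{eq:roots}}\label{sec:roots}

As a function of $\lambda$, $\psi_{\max}$ decreases strictly to $-\infty$ on
$[1+\gamma,\infty)$, and $\psi_{\min}$ increases strictly from $-\infty$ on
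$(0,1-\gamma]$. Moreover
\begin{align*}
2\psi_{\max}(1+\gamma,\gamma)&=(1+\gamma)\ln(1+\gamma)-\gamma\ln\gamma>0,\\
2\psi_{\min}\big((1-\gamma)^2,\gamma\big)&=\gamma(1-\gamma-\ln\gamma)>0 .
\end{align*}
Since $h\ge0$ by \eqref{eq:h}, each of \eqref{eq:plus} and \eqref{eq:minus} has
exactly one solution, and \eqref{eq:roots} holds. \qed

\subsection{Proof of Propositions \ref{prop:U} and \ref{prop:L} and Theorem
\ref{thm:main}}\label{sec:proofs}

For $\tau<1$ we have $\E e^{\tau\chi^2_d/2}=(1-\tau)^{-d/2}$. Markov's
inequality with $\tau=1-d/t$ gives Chernoff's bound
\begin{equation}\label{eq:chernoff}
\Big(\frac td\Big)^{d/2}e^{(d-t)/2}\ \ge\
\begin{cases}
\Prob(\chi^2_d\ge t), & t\ge d,\\
\Prob(\chi^2_d\le t), & 0<t\le d.
\end{cases}
\end{equation}
In the next two proofs we abbreviate $\gamma_n$ to $\gamma$.

\begin{proof}[Proof of Proposition \ref{prop:U}]
Take $s=\gamma/\lambda$ in \eqref{eq:testU}, and apply \eqref{eq:chernoff} with
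$d=n$ and $t=n(\lambda-\gamma)\ge d$. This gives
\[
\Prob(1+U\ge\lambda)\le2m\,e^{nh_n}
\exp\Big(\frac n2\Big[\gamma\ln\frac\lambda\gamma+\ln(\lambda-\gamma)
+1+\gamma-\lambda\Big]\Big).
\]
The square bracket equals $2\psi_{\max}(\lambda,\gamma)+\ln(1-\gamma/\lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L}]
Take $s=\gamma$ in \eqref{eq:testL}. Dropping one degree of freedom can only
increase a lower tail, so we may apply \eqref{eq:chernoff} with
$d=n-m=n(1-\gamma)$ and $t=n\lambda/(1-\gamma)\le d$. This gives
\[
\Prob(1-L\le\lambda)\le2m\,e^{nh_n}
\exp\Big(\frac n2\Big[-\gamma\ln\gamma
+(1-\gamma)\ln\frac{\lambda}{(1-\gamma)^2}
+1-\gamma-\frac{\lambda}{1-\gamma}\Big]\Big).
\]
The square bracket equals
$2\psi_{\min}(\lambda,\gamma)-\gamma\lambda/(1-\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\gamma\in[\rho,\delta^{-1}]$ such that
$\lambda:=\lambda^+(\gamma)\le1+\Ubt+\epsilon$. Let $m$ be an integer of $[k,N]$
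nearest to $\gamma n$, so that $\gamma_n\to\gamma$. By \eqref{eq:roots},
Proposition \ref{prop:U} applies for all large $n$. By continuity and
\eqref{eq:plus}, its square bracket tends to $0$. Hence
\[
\Prob(U\ge\Ubt+\epsilon)\le\Prob(1+U\ge\lambda)
\le(1-\gamma/\lambda)^{n/2}\,e^{o(n)} .
\]
For $L$, choose $\gamma\in[\rho,1)$ such that
$\lambda:=\lambda^-(\gamma)\ge1-\Lbt-\epsilon$, and choose $m$ by the same rule.
By \eqref{eq:roots}, Proposition \ref{prop:L} applies for all large $n$, and by
\eqref{eq:minus}
\[
\Prob(L\ge\Lbt+\epsilon)\le\Prob(1-L\le\lambda)
\le\exp\Big(-\frac{n\gamma\lambda}{2(1-\gamma)}+o(n)\Big).
\]
Both right sides decay exponentially in $n$.
\end{proof}

\subsection{Proof of Corollaries \ref{cor:strict} and \ref{cor:sub}}

\begin{proof}[Proof of Corollary \ref{cor:strict}]
The left sides of \eqref{eq:plus} and \eqref{eq:minus} are continuous in
$(\lambda,\gamma)$ and strictly monotone in $\lambda$, so $\lambda^\pm$ are
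continuous in $\gamma$. By \eqref{eq:roots}, $\lambda^-$ is positive and tends
to $0$ as $\gamma\to1$. The infimum and supremum in Definition \ref{def:BT} are
therefore attained. Run the preceding proof with an optimal $\gamma$ in each
case. The limiting exponential rate is continuous in $\lambda$ and negative at
$\lambda^\pm(\gamma)$, and the inequalities \eqref{eq:roots} are strict. For
small $\eta>0$ the propositions thus still apply, with a negative rate, at
$\lambda^+(\gamma)-\eta$ and $\lambda^-(\gamma)+\eta$ respectively. This is the
theorem with $\epsilon=-\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sub}]
The first line of \eqref{eq:caught} holds for any law of $A$. For fixed $(M,x)$,
the coordinates $Y_i$ of $\sqrt n\,A_Mx$ are independent and satisfy
$\E e^{tY_i}\le e^{t^2/2}$. We use the standard Gaussian linearisation of a
square: if $g$ is an independent standard normal variable and $0\le\tau<1$, then
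\[
\E e^{\tau Y_i^2/2}=\E e^{\sqrt\tau\,gY_i}\le\E e^{\tau g^2/2}=(1-\tau)^{-1/2}.
\]
So $n\,x^*Wx=\sum_iY_i^2$ obeys the upper tail bound in \eqref{eq:chernoff} with
$d=n$. The proofs for $U$ use nothing else about $A$.
\end{proof}

\end{document}
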